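\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\title[The connectivity threshold for Haken spheres]{The connectivity threshold for Haken spheres in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Koda showed that moves of intersection number four connect the Haken spheres for the genus-$2$ Heegaard splitting of a lens space only when the lens space is $L(p,1)$. We study the complexes obtained by allowing intersection number at most $n$. For every lens space we determine the exact value of $n$ at which the complex becomes connected, and show that its homotopy type is constant below this value. For generic lens spaces we also show that the complex is contractible from this value on. In particular, no single bound on the intersection number connects the Haken spheres of all lens spaces.
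\end{abstract}

\maketitle

\section*{Introduction}

Let $L=L(p,q)$ be a lens space with $1\le q\le p/2$. By Bonahon--Otal \cite{BO}, it has a unique genus-$2$ Heegaard splitting $(V,W;\Sigma)$. A sphere in $L$ is a \emph{Haken sphere} if it meets $\Sigma$ transversely in one essential circle, and two Haken spheres are identified when their circles are isotopic in $\Sigma$. We write $S\cdot T$ for the geometric intersection number of the circles of $S$ and $T$. It is at least $4$ when $S\ne T$. For $n\ge4$, let $\cS_n$ be the simplicial complex whose simplices are the finite sets of Haken spheres with pairwise intersection numbers at most $n$. Thus $\cS_4$ is the usual \emph{sphere complex}.

For the $3$-sphere, the sphere complex is connected by Scharlemann \cite{Sch} and contractible by Akbas \cite{Ak} and Cho \cite{Cho}. Cho and Koda proved contractibility for $S^2\times S^1$ and for connected sums \cite{CK14,CK15}. Lens spaces behave differently. In \cite{CK18} the same authors described $\cS_4$ completely, and found that it is a union of infinitely many disjoint trees unless $q=1$. They obtained finite presentations of the Goeritz groups from other complexes, namely the primitive disk complex \cite{CK16} and a tree built from its components \cite{CK19}. Finite generation implies that $\cS_n$ is connected for some $n$ depending on $L$, but it does not determine the least such $n$ or the homotopy type of $\cS_n$. More recent advances, such as the work of Chen--Zou \cite{CZ} and Iguchi's preprint on the Powell conjecture \cite{Ig}, concern splittings of higher genus of other manifolds.

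In this paper, we find the least such $n$ for every lens space. Let $q'$ be the integer with $1\le q'\le p/2$ and $qq'\equiv\pm1\pmod p$, and set
\[
N=N(p,q)=\begin{cases}4(q+q'-1)&\text{if } qq'\equiv1\pmod p,\\ 4(q+q')&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
For the genus-$2$ Heegaard splitting of $L(p,q)$ and any $n\ge4$, the following hold.
\begin{enumerate}
\item $\cS_n$ is connected if and only if $n\ge N$.
\item If $n<N$, then the inclusion $\cS_4\subset\cS_n$ is a homotopy equivalence, and $\cS_n$ consists of infinitely many contractible components.
\item If $n\ge N$, and neither $q$ nor $q'$ divides any of $2$, $p-2$, $p+2$, then $\cS_n$ is contractible.
\end{enumerate}
\end{theorem}

Since $N=4$ exactly when $q=1$, the connectivity criterion of \cite{CK18} is the case $n=4$ of (1). For example, $N(5,2)=16$ and $N(15,4)=28$. If $q\ge2$, then $qq'\ge p-1$, and so $N\ge8\sqrt{p-1}-4$. Hence, for each $n$, only finitely many lens spaces other than the $L(p,1)$ have connected $\cS_n$.

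For $p\ge3$ there are at least $\varphi(p)/4$ lens spaces of order $p$ up to homeomorphism. The hypothesis in (3) excludes at most $\tau(p-2)+\tau(p+2)+1$ of them, where $\tau$ counts divisors. For all the others, the theorem gives the homotopy type of every $\cS_n$. For the excluded ones, we prove only connectivity when $n\ge N$.

The proof starts from Scharlemann's method \cite{Sch} of reducing $S\cdot T$ by comparing slopes of arcs. We show that when this reduction fails, one handlebody is a product of a one-holed torus and an interval in a way adapted to both spheres. The product structure gives the bound $S\cdot T\ge N$, and also a new move of intersection number exactly $N$. Such products occur in Berge's classification of pairs of primitive curves \cite{Be}. The new move is a counterpart for spheres of the primitive pairs without a common dual disk in \cite{CK16} and of the bridges in \cite{CK19}.

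Throughout, a \emph{curve} is an essential simple closed curve in $\Sigma$, taken up to isotopy, and $x\cdot y$ is the geometric intersection number. A \emph{meridian} of a handlebody is a curve bounding a disk in it. The circles of Haken spheres $R,S,T$ are denoted by $r,s,t$.

\section{The arcs and waves of a Haken sphere}

The circle of a Haken sphere $S$ cuts $\Sigma$ into one-holed tori $\Sigma_0$ and $\Sigma_1$, where $\Sigma_0$ lies in the ball bounded by $S$. Exactly four non-separating meridians miss $s$. These are $a\subset\Sigma_0$ and $\mu\subset\Sigma_1$ for $V$, and $b\subset\Sigma_0$ and $\nu\subset\Sigma_1$ for $W$. They satisfy $a\cdot b=1$ and $\mu\cdot\nu=p$. We call $(a,b)$ the \emph{dual pair} of $S$. Any meridians of $V$ and $W$ meeting once form the dual pair of a unique Haken sphere, and are called \emph{primitive}. The curves $\mu$ and $\nu$ are not primitive, as each represents a $p$-th power in the opposite handlebody. We use the following results of Cho and Koda.

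\begin{lemma}\label{CK}\leavevmode
\begin{enumerate}
\item \cite[Lemma 1.1]{CK18} If the dual pairs of $S$ and $T$ share one curve, and the other two curves are distinct and disjoint, then $S\cdot T=4$.
\item \cite[main theorem]{CK18} If $q\ge2$, then $\cS_4$ is a disjoint union of infinitely many trees.
\item \cite[Theorem 4.4]{CK16} A handlebody of the splitting has three distinct, pairwise disjoint primitive meridians only if $q=2$ or $p=2q+1$. In particular, it has none if $q,q'\ge3$.
\end{enumerate}
\end{lemma}

We regard a one-holed torus as $\mathbb R^2/\mathbb Z^2$ with a small round disk removed, so that its boundary is the circle of directions. An essential arc or a non-separating curve in it has a \emph{slope}, which is a primitive vector up to sign. Write $\Delta(u,v)=|\det(u,v)|$. Slopes with $\Delta(u,v)=1$ are \emph{adjacent}, and span the edges of the Farey tessellation. Disjoint arcs have equal or adjacent slopes.

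Let $c$ be a separating curve, and write $\Sigma=F_1\cup A\cup F_2$, where $A=\Nbd(c)$. The components of a curve in $F_1\cup F_2$ are its \emph{arcs}, and those in $A$ are its \emph{strands}. Any finite family of curves can be placed so that
\begin{itemize}
\item the curves meet each other and $\partial A$ minimally, and each is invariant under the hyperelliptic involution $\iota$; and
\item arcs in $F_i$ of different slopes $u,v$ meet in $\Delta(u,v)-1$ points, and ends of arcs occur on $\partial F_i$ in the cyclic order of their directions.
\end{itemize}
For instance, take geodesics in a hyperbolic metric in which $c$ is sufficiently short. We assume this position unless stated otherwise. The involution $\iota$ acts as $-1$ on each $F_i$, exchanges the two sides of every non-separating curve, and acts freely on every separating curve; see \cite{HS}. So the arcs of a separating curve come in \emph{pairs} of parallel arcs exchanged by $\iota$.

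\begin{lemma}\label{wave}
Let $c$ and $t$ be distinct separating meridians of $H\in\{V,W\}$, and let $x_i$ be the non-separating meridian of $H$ in $F_i$. If $t$ meets $x_1$, then one of the segments $\omega$ into which $x_1$ cuts $t$ has the following properties.
\begin{enumerate}
\item Both ends of $\omega$ are on the same side of $x_1$, and $\iota\omega\ne\omega$.
\item Surgery on $x_1$ along $\omega$ gives non-separating meridians $y_1,y_2$ of $H$. The curves $x_1,y_1,y_2$ are distinct and disjoint, and $t\cdot y_1+t\cdot y_2\le t\cdot x_1-2$.
\item The segment $\omega$ runs through $j\ge1$ arcs in $F_2$, joined by $j-1$ arcs of slope $x_1$ in $F_1$. The vectors of the $j$ arcs, oriented along $\omega$, add up to $\pm x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\omega$ on an outermost subdisk of the disk of $t$ cut off by the disk of $x_1$. Then (1) holds, since the ends of $\iota\omega$ are on the other side of $x_1$. If $\omega$ separated the twice-holed torus $\Sigma-x_1$, it would cut off an annulus containing the essential arc $\iota\omega$, which is impossible. Hence $y_1$ and $y_2$ are meridians of the solid torus obtained by cutting $H$ along the disk of $x_1$. This gives (2) and (3).
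\end{proof}

We call $\omega$ a \emph{wave at $x_1$} of \emph{length} $j$. Whether or not $t$ meets $x_1$, it follows that
\begin{equation}\label{alt}
\text{$t$ has an arc of slope $x_1$ in $F_1$, or a wave of length one at $x_1$.}
\end{equation}
In the second case $t$ has an arc of slope $x_2$ in $F_2$.

\section{The equators of the splitting}

A meridian $e$ of $V$ is an \emph{equator} if $(W,e)\cong(F\times[0,1],\partial F\times\{1/2\})$ for a one-holed torus $F$. There are also equators with the roles of $V$ and $W$ exchanged, and everything below applies to them too. We take $F_1=F\times\{0\}$, $F_2=F\times\{1\}$ and $A=\partial F\times[0,1]$, and speak of \emph{bottom} and \emph{top} arcs and slopes.

Let $\mu_i\subset F_i$ be the non-separating meridians of $V$. Adding the disk of $e$ to $W$ gives $T^2\times[0,1]$, so the slopes $\mu_1,\mu_2$ form a genus-$1$ Heegaard diagram of $L$. Theorem \ref{main} is symmetric in $q$ and $q'$. Exchanging these names if necessary, we may therefore assume
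\[
\mu_1=1/0,\qquad \mu_2=q/p.
\]
We identify $x/y$ with the vector $(x,y)$, $y\ge0$, and write $|u|=\Delta(u,\mu_1)$ for the denominator of $u$. Write $qq'=kp\pm1$, taking the plus sign if $p=2$, and set
\[
\beta=k/q',\qquad \delta=\mu_2-2\beta=(q-2k)/(p-2q').
\]
Then $\beta$ and $\delta$ are adjacent. The slopes adjacent to $\mu_1$ are the integers. Those adjacent to $\mu_2$ are $\beta+i\mu_2$ and $\beta+\delta+i\mu_2$ for $i\ge0$.

An arc of slope $\gamma$ in $F$ gives a \emph{vertical} meridian $\hat\gamma=\partial(\gamma\times[0,1])$ of $W$. Two distinct vertical meridians are disjoint exactly when their slopes are adjacent. Any meridian of $W$ meeting $e$ twice is vertical, because its two halves project to arcs of $F$ which are homotopic relative to their ends.

For $\alpha$ adjacent to $\mu_1$ and $\xi$ adjacent to $\mu_2$, let $S_\alpha$ and $R_\xi$ be the Haken spheres with dual pairs $(\mu_1,\hat\alpha)$ and $(\mu_2,\hat\xi)$. By Lemma \ref{CK}(1), the $S_\alpha$ lie on a line in $\cS_4$, and so do the $R_\xi$.

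Let $y$ be a meridian of $W$, and let $\{\gamma_0,\gamma_1,\gamma_2\}$ be a Farey triangle. The three vertical meridians cut $\Sigma$ into two pairs of pants. We say that $\gamma_0$ \emph{dominates} the triangle if
\[
y\cdot\hat\gamma_0>y\cdot\hat\gamma_1+y\cdot\hat\gamma_2 .
\]
Equivalently, in each pair of pants $y$ has a segment with both ends on $\hat\gamma_0$. By an outermost disk argument, exactly one vertex dominates unless $y$ is one of the $\hat\gamma_i$. A Farey edge $\{\gamma_1,\gamma_2\}$ is \emph{terminal} for $y$ if both triangles containing it are dominated by their third vertices. If $y$ is separating, then any edge minimizing $y\cdot\hat\gamma_1+y\cdot\hat\gamma_2$ is terminal.

The universal cover of $A$ is $\mathbb R\times[0,1]$, where $\mathbb R$ is the line of angles. The lifts of a slope form a coset of $\pi\mathbb Z$. A lifted strand has a \emph{type} $(\tilde u,\tilde v)$, consisting of lifts of the slopes $u$ and $v$ of the bottom and top arcs it joins. Strands of types $(\tilde u,\tilde v)$ and $(\tilde u',\tilde v')$ cross if $(\tilde u-\tilde u')(\tilde v-\tilde v')$ is negative, and do not cross if it is positive.

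\begin{lemma}\label{term}
Let $T$ be a Haken sphere, and let $E$ be a terminal edge for $t$.
\begin{enumerate}
\item $E$ contains a bottom slope and a top slope of $t$, possibly equal.
\item If $t$ has an arc of slope $\mu_i$ in $F_i$, then $E$ contains a slope adjacent to $\mu_i$.
\item Every strand of $t$ satisfies $|\tilde u-\tilde v|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\{\gamma_1,\gamma_2\}$. The curves $\hat\gamma_1,\hat\gamma_2$ cut $A$ into four rectangles. Let $Z$ be one of them. For one of the two triangles $\{\gamma_0,\gamma_1,\gamma_2\}$, the curve $\hat\gamma_0$ misses $Z$. In the pair of pants containing $Z$, a segment of $t$ separates $\hat\gamma_1$ from $\hat\gamma_2$. Hence $Z$ contains a strand of $t$.

It follows that both closed intervals of slopes bounded by $\gamma_1,\gamma_2$ contain a bottom slope and a top slope. Since Farey edges do not cross, we get (1). Every slope of $t$ in $F_i$ is equal or adjacent to $\mu_i$ in the situation of (2), so (2) follows. Finally, if $|\tilde u-\tilde v|>\pi$, then two consecutive lifts of $\gamma_1,\gamma_2$ lie strictly between $\tilde u$ and $\tilde v$. The strand would then cross a strand of $t$ in the corresponding rectangle.
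\end{proof}

Suppose that $t\cdot e=4$, and that the bottom slope $u$ and the top slope $v$ differ. The four strands cannot all turn in the same direction, since $t$ would then consist of two parallel curves. By (3), their types are exactly the pairs $(\tilde u,\tilde v)$ with $|\tilde u-\tilde v|<\pi$. In particular, \emph{such a Haken sphere is determined by $u$ and $v$}. This applies to $S_\alpha$, with slopes $(\mu_1,\alpha)$, and to $R_\xi$, with slopes $(\xi,\mu_2)$.

\begin{lemma}\label{formula}
Suppose that $\mu_1$ is not a bottom slope and $\alpha$ is not a top slope of the circle of a Haken sphere $T$. Then
\[
S_\alpha\cdot T=\sum\bigl(|u|+\Delta(v,\alpha)-2+\chi\bigr),
\]
where the sum is over the strands of $t$. Here $\chi=3$ if, going from $\tilde u$ to $\tilde v$, one passes a lift of $\mu_1$ and then a lift of $\alpha$, and $\chi=1$ otherwise.
\end{lemma}

\begin{proof}
A bottom arc of slope $u$ meets $s_\alpha$ in $2(|u|-1)$ points, and a top arc of slope $v$ meets it in $2(\Delta(v,\alpha)-1)$ points. Assign half of these points to each end of the arc. The lifted strands of $s_\alpha$ form a zigzag between the lifts of $\mu_1$ and the lifts of $\alpha$. A strand with $|\tilde u-\tilde v|\le\pi$ crosses this zigzag $\chi$ times.
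\end{proof}

\begin{lemma}\label{move}
We have $S_\alpha\cdot R_\xi\ge N$ for all $\alpha$ and $\xi$, and $S_0\cdot R_\beta=N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{formula} to $T=R_\xi$. If $\mu_1,\mu_2$ separate $\alpha$ from $\xi$ on the circle of slopes, exactly two strands have $\chi=3$, and the sum is $4(\Delta(\alpha,\mu_2)+|\xi|)$. Otherwise none does, and the sum is smaller by $4$. The slopes $0$ and $\beta$ are not separated exactly when $\beta<q/p$, that is, when $qq'=kp+1$. Thus $S_0\cdot R_\beta=N$. If $p\ge3$, every other pair has $\Delta(\alpha,\mu_2)+|\xi|\ge q+q'+1$. If $p=2$, then $N=4$ and the inequality is clear.
\end{proof}

\section{The reduction of a Haken sphere}

Fix a Haken sphere $T$. For a Haken sphere $S$ with dual pair $(a,b)$, put $\kappa(S)=t\cdot a+t\cdot b$.

\begin{lemma}\label{reduce}
If $S\ne T$, then one of the following holds.
\begin{itemize}
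\item[(I)] There are Haken spheres $R,R'$ with $R\cdot S=R'\cdot S=4$ such that $R\cdot T<S\cdot T$ and $\kappa(R')<\kappa(S)$.
\item[(II)] After exchanging $V$ and $W$ if necessary, there is an equator for which $S=S_\alpha$ for some $\alpha$, the slope $\mu_1$ is not a bottom slope of $t$, and $\mu_2$ is a top slope of $t$. Moreover, some terminal edge $\{\gamma_1,\gamma_2\}$ for $t$ satisfies
\begin{equation}\label{extra}
t\cdot\hat\gamma_1+t\cdot\hat\gamma_2+2\ \le\ t\cdot\hat\alpha\ \le\ \tfrac12\,S\cdot T-2.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We work relative to $s$, and include the annulus $\Nbd(s)$ in $\Sigma_1$. We first describe two reductions.

\smallskip
(A) \emph{If a wave $\omega$ at $b$ has length $j\le2$, then $R'$ exists.}
Slide the ends of $\omega$ along $b$ so that its two end pieces in the pair of pants $\Sigma_0-b$ miss $a$. Then $\omega$ meets $a$ in $j-1$ points, and the two curves from surgery meet $a$ in $j-1$ and $j$ points. One of them, $b'$, meets $a$ once. By Lemmas \ref{wave} and \ref{CK}(1), the dual pair $(a,b')$ gives $R'$.

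\smallskip
(B) \emph{Let $t$ have $x$ arcs of slope $a$ in $\Sigma_0$. Suppose that an arc of slope $\nu$ in $\Sigma_1$ extends through $\Sigma_0-a$ to an arc $\ell$ joining the two sides of $a$, with $|\ell\cap t|<x$. Then $R$ exists.}
The curve $r=\partial\Nbd(a\cup\ell)$ consists of two oppositely oriented arcs of slope $a$, alternating with two oppositely oriented arcs of slope $\nu$. So it is null-homotopic in both handlebodies, and is the circle of a Haken sphere $R$ with $R\cdot S=4$. Every arc of $t$ in $\Sigma_0$ of slope other than $a$ meets $a$ once. Hence
\[
R\cdot T\le 2\,t\cdot a+2|\ell\cap t|<2\,t\cdot a+2x=S\cdot T .
\]

\smallskip
The quotient $\Sigma_1/\iota$ is a disk with three branch points. Join them to the boundary by disjoint paths missing the image of $t$. The lifts are disjoint $\iota$-invariant arcs $\ell_1,\ell_2,\ell_3$ missing $t$, whose slopes $v_1,v_2,v_3$ form a Farey triangle. Each arc of $t$ in $\Sigma_1$ is parallel to one of them.

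When $t$ has arcs of slope $a$, let $B_a\subset\Sigma_0$ be the band between the two outermost ones, and define $B_b$ likewise. A point of $\partial\Sigma_0$ outside $B_a\cup t$ can be joined to $a$ without crossing $t$.

Suppose first that there is a wave of length one, say at $b$. Then $t$ has arcs of slope $\nu$, parallel to some $\ell_i$. It has no arc of slope $\mu$, since $p\ge2$, so by \eqref{alt} it has $x>0$ arcs of slope $a$. These divide $B_a$ into strips. The ends of $\ell_i$ are not in the middle strip, for otherwise the two middle arcs of slope $a$ and the two middle arcs of slope $\nu$ would close up to two circles. So the ends can be joined symmetrically to $a$, each crossing $t$ fewer than $x/2$ times. By (A) and (B), we have (I).

Now suppose that there is no wave of length one at $a$ or at $b$. By \eqref{alt}, both bands exist, and they are disjoint. Each $\ell_i$ has both ends or neither end in a given band. After exchanging $V$ and $W$, we may assume that at most one $\ell_i$ ends in $B_b$. Since $t$ meets $b$, there is a wave $\omega$ at $b$.

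The set $\partial\Sigma_0-B_b$ consists of two intervals $K^+,K^-$, which are exchanged by $\iota$ and face the two sides of $b$. Let $K^+$ face the side on which $\omega$ ends. If some $\ell_i$ ends in $B_b$, call it $\ell_3$. Otherwise, number the arcs in the order of their ends on $K^+$.

\smallskip
\noindent\emph{Case 1. No $\ell_i$ ends in $B_b$, and both $\ell_1$ and $\ell_3$ end in $B_a$.}

Orient the slopes by the ends on $K^+$, so that $v_2=v_1+v_3$. The ends of $B_b$ lie between the directions $v_3,-v_1$ and between $-v_3,v_1$. These corners belong to different triangles of $\Sigma_1-\bigcup\ell_i$, so no arc of $t$ in $\Sigma_1$ has both ends in $B_b$. Thus $\omega$ has length two, and $\pm\nu$ is a sum of two vectors from $\{v_3,-v_1\}$. Since $\nu$ is a primitive vector, $\nu=\pm(v_3-v_1)$, and each end of $B_b$ meets arcs of both slopes $v_1$ and $v_3$.

Hence there is an arc of slope $\nu$ with ends in $B_b$ which crosses only the arcs of $t$ of slope $v_2$, once each. It extends to the two sides of $a$ with no further crossing. There are fewer arcs of slope $v_2$ than of slope $a$, because each has an end between those of $\ell_1$ and $\ell_3$, in the interior of $B_a\cap K^+$. By (A) and (B), we have (I).

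\smallskip
\noindent\emph{Case 2. All other configurations.}

After exchanging $\ell_1$ and $\ell_3$ if necessary, each end of $\ell_3$ can be joined to $B_b$ by a possibly trivial path in $\partial\Sigma_0$ missing $B_a\cup\ell_1\cup\ell_2$. Cut $\Sigma_1$ along $\ell_1\cup\ell_2$. The result is a square whose four corners are intervals of $\partial\Sigma_0$. The band $B_b$ is attached to two opposite corners, and $\ell_3$ is the diagonal joining them. The other corners are intervals $J^\pm\subset K^\pm$.

The union $X$ of the square and $B_b$ is an annulus. One boundary circle contains $J^+$, and the other contains $K^+-J^+$. The arc $\omega\cap X$ has both ends in $K^+$. It always runs through $B_b$ in the same direction, since the arcs of $t$ are essential.

If both ends lie on one boundary circle, then $\omega\cap X$ is boundary-parallel. It therefore runs through $B_b$ only once, and $\nu=\pm v_3$. Applying (A) to $\omega$ and (B) to $\ell_3$, we have (I).

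Otherwise $\omega\cap X$ is a spanning arc starting in $J^+$. Its first arc in $\Sigma_1$ has slope $v_1$ or $v_2$, and all the others have slope $v_3$. Thus $\Delta(\nu,v_3)=1$. Let $F_1$ be the union of the annulus $\Sigma_0-\Nbd(B_a)$ and a thin neighborhood of $\ell_3$. This is a one-holed torus containing $a$, so $e=\partial F_1$ is a meridian of $V$. Let $F_2$ be the complementary one-holed torus. The curve $e$ meets each of $b$ and $\nu$ twice, alternately, and so $b\cup\nu$ cuts each $F_i$ into a disk. Cutting $W$ along the disks of $b$ and $\nu$ gives a ball, which is a product between these two disks. Hence $e$ is an equator with $a=\mu_1$ and $b=\hat\alpha$ for some integer $\alpha$.

Every component of $t\cap F_1$ meets $a$. This remains true when we remove bigons of $t$ and $e$, which only enlarges $F_1$. So $\mu_1$ is not a bottom slope, and $\mu_2$ is a top slope by \eqref{alt}.

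It remains to prove \eqref{extra}. Let $g_1$ be the core of $X$, and let $g_2\subset\Sigma_1$ be the closed curve of slope $v_3$. By the choice of $\ell_3$, the curve $g_i$ can be isotoped into $F_i$. Both miss $b$, and each can be placed to meet $\omega$ once. So the curves $y_1,y_2$ from surgery on $b$ along $\omega$ meet each $g_i$ once and miss $b$. In each of the two pairs of pants cut off by $b\cup g_1\cup g_2$, the curve $e$ is a single segment separating $g_1$ from $g_2$. It follows that $y_1$ and $y_2$ meet $e$ twice, and are vertical. Their slopes span a Farey edge, and $t\cdot y_1+t\cdot y_2\le t\cdot b-2$. A minimizing edge therefore satisfies the first inequality in \eqref{extra}. For the second, each of the $\frac12S\cdot T$ arcs in $\Sigma_0$ meets $b$ at most once, and at least two miss it. Thus we have (II).
\end{proof}

We record what (II) says about slopes when $q\ge2$. In this case $0<\beta\le1/2$, $0\le\delta\le1$ and $|\delta|>0$. Every top slope is equal or adjacent to $\mu_2$, so it has the form
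\begin{equation}\label{cone}
i\beta+j\delta\qquad(i\ge1,\ j\ge0).
\end{equation}
In particular, no top slope is an integer. By Lemma \ref{term}(1), the terminal edge in (II) contains a bottom slope $\gamma$ which is equal or adjacent to a top slope $v_0$. We have $\gamma\ne\alpha$ by \eqref{extra}. Since no Farey edge crosses $\{\beta,\delta\}$,
\begin{equation}\label{gam}
\text{$\gamma$ has the form \eqref{cone}, or is adjacent to $\beta$.}
\end{equation}
In either case $0\le\gamma\le1$.

\begin{lemma}\label{bound}
In case {\rm(II)} of Lemma \ref{reduce}, we have $S\cdot T\ge N$.
\end{lemma}

\begin{proof}
We may assume $q\ge2$. Put $d=S\cdot T/4$, $\rho(v)=\Delta(v,\alpha)$ and $Q=\rho(\mu_2)\ge q$. Let $t$ have $m$ pairs of bottom arcs, and hence $m$ pairs of top arcs. By Lemma \ref{formula},
\begin{equation}\label{count}
d\ \ge\sum_{\text{bottom pairs}}|u|\ +\sum_{\text{top pairs}}(\rho(v)-1).
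\end{equation}
We are done whenever $d\ge q+q'$. If $\alpha\ne0,1$, then $d\ge Q>p\ge q+q'$. So let $\alpha\in\{0,1\}$. Then $\rho$ is additive on vectors with slopes in $[0,1]$. Writing $\rho_0=\rho(\beta)\ge1$, we have $Q\ge2\rho_0$, and $\rho(v)\ge\rho_0$ for every top slope $v$. Put $h=|\gamma|$.

Suppose first that $h\ge q'$. By \eqref{count}, $d\ge h+m+Q-2$. This is at least $q+q'$ unless $m=1$ and $h=q'$. In that case $v_0=\mu_2$, so $\gamma=\beta$. Then $T=R_\beta$, as $T$ is determined by its two slopes, and Lemma \ref{move} applies.

Suppose next that $h<q'$. Then $v_0\ne\mu_2$, and $\gamma$ is adjacent to $\beta$ by \eqref{gam}. Since $|q'\rho(\gamma)-\rho_0h|=1$ and $\rho(\gamma)\ge1$, we have
\[
q'\le\rho_0h+1 .
\]
The arcs of slope $v_0$ meet $\mu_2$, so $t$ has a wave at $\mu_2$. The vectors of its bottom arcs add up to $\pm\mu_1$, and their slopes are equal or adjacent to $\gamma$. As $\Delta(\gamma,\mu_1)=h$, at least $h$ of these arcs have slope different from $\gamma$. The arcs of a wave belong to distinct pairs, by Lemma \ref{wave}(1). Hence $m\ge h+1$, the first sum in \eqref{count} is at least $2h$, and at least $h-1$ top pairs have slope $\mu_2$. If $h\ge2$, we obtain
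\begin{align*}
d&\ge2h+(h-1)(Q-1)+2(\rho_0-1)\\
&\ge Q+(h-1)(2\rho_0+1)\\
&=Q+(\rho_0h+1)+(h-2)(\rho_0+1)\ \ge\ q+q'.
\end{align*}

Finally let $h=1$, so that $\gamma=1-\alpha$. If $\alpha=1$, then $Q=p-q\ge q+1$, and \eqref{count} gives $d\ge Q+\rho_0\ge q+q'$. If $\alpha=0$, then $\beta$ is adjacent to $1$, so $\beta=1/2$ and $q'=2$. Two top arcs of slope $\mu_2$ give $t\cdot\hat\gamma\ge2(p-q-1)$. Then \eqref{extra} gives $d\ge p-q+1\ge q+2$.
\end{proof}

\section{The tree of Haken spheres}

In this section, we assume that neither $q$ nor $q'$ divides any of $2$, $p-2$, $p+2$. Then $q,q'\ge3$ and $k\ge1$, and $q\ge2k$ because $\delta\ge0$. By $qq'=kp\pm1$, the equality $q=2k$ would give $q=2$, and $q=2k+1$ would give $p\equiv\pm2\pmod q$. The same holds for $q'$, so
\[
q\ge2k+2,\qquad q'\ge2k+2 .
\]
Thus $\beta<1/2$, and $\beta$ is not adjacent to $1/2$. All slopes adjacent to $\beta$ therefore lie in $[0,1/2)$. In particular $\delta<1/2$, which gives $p-2q'\ge5$. By symmetry, $p-2q\ge5$.

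Let $\cG\subset\cS_N$ be the graph obtained from $\cS_4$ by adding the edge $\{S_0,R_\beta\}$ for every equator of either kind.

\begin{lemma}\label{descent}
If $S\ne T$, then $S$ has a neighbor $R$ in $\cG$ with $R\cdot T<S\cdot T$.
\end{lemma}

\begin{proof}
We may assume that (II) holds, so $S=S_\alpha$. By \eqref{cone}, every top slope $x/y$ satisfies $y-2x\ge q'-2k\ge2$, and $y-2x\ge5$ for $\mu_2$. If $\alpha\ne0$, replace $\alpha$ by the next integer toward $0$. In each term of Lemma \ref{formula}, $\Delta(v,\alpha)$ drops by at least $y-2x$, while $\chi$ grows by at most $2$. So the sum strictly decreases.

Now let $\alpha=0$, and put $\rho(u)=\Delta(u,0)$. We show that $R=R_\beta$ works. By \eqref{gam} we have $0<\gamma<1/2$. So every bottom slope $u$ lies in $[0,1/2]$, and satisfies $\rho(u)\le|u|-1$.

We claim that $\Delta(u,\beta)\le\rho(u)+k$. If $\gamma$ is strictly between $\beta$ and $\delta$, then $u=i\beta+j\delta$ with $i,j\ge0$, and $\Delta(u,\beta)=j\le\rho(u)$. Otherwise $\Delta(\gamma,\beta)\le1$, and the Pl\"ucker relation for $2\times2$ determinants gives
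\[
\Delta(u,\beta)\rho(\gamma)\le\Delta(u,\gamma)\rho(\beta)+\Delta(\gamma,\beta)\rho(u)\le k+\rho(u).
\]
Since $\rho(\gamma)\ge1$, the claim follows.

Place $r$ so that in each $F_i$ its two arcs are side by side and miss the arcs of $t$ of the same slope. Counting as in Lemma \ref{formula}, we get
\[
R\cdot T\le\sum\bigl(\max\{\Delta(u,\beta)-1,0\}+\chi'\bigr),
\]
where $\chi'\in\{1,3\}$. The value $3$ occurs only if the closed interval from $\tilde u$ to $\tilde v$ contains a lift of $\beta$ followed by a lift of $\mu_2$. By the claim, the term of a strand in this sum is at most $|u|+k-2+\chi'$. Its term in $S\cdot T$ is at least $|u|+\rho(v)-1$. We compare the two.
\begin{itemize}
\item If $v\ne\beta$, then $\rho(v)\ge\rho(\beta)+\rho(\delta)\ge k+2$, so the first term is at most the second. It is strictly smaller when $v=\mu_2$, since $q\ge k+3$.
\item If $v=\beta$ and $u\ne\beta$, then $\chi'=1$ by Lemma \ref{term}(3). The first term is again at most the second.
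\item If $u=v=\beta$, then the first term is at most $3$, and the second is at least $q'+k-1\ge4$.
\end{itemize}
Since $\mu_2$ is a top slope, $R\cdot T<S\cdot T$.
\end{proof}

\begin{lemma}\label{tree}
The graph $\cG$ contains no cycle.
\end{lemma}

\begin{proof}
By Lemma \ref{CK}(2), it suffices to show that the edge of an equator $e$ lies in no cycle. We may assume that $e$ is a meridian of $V$. We will divide the vertices into two classes which are joined by this edge only.

Cut $\Sigma$ along $\mu_1\cup\mu_2$ to get a four-holed sphere $P$. Call a meridian $y$ of $V$ \emph{upper} if it has a segment in $P$ with both ends on one copy of $\mu_1$. Define \emph{lower} in the same way using $\mu_2$. By an outermost disk argument, a meridian meeting $\mu_1\cup\mu_2$ is upper or lower.

If $y$ is upper, then such a segment and its image under $\iota$ cut $P$ into three annuli. Their cores are the two copies of $\mu_2$ and a third meridian $z$, which is not primitive by Lemma \ref{CK}(3). Consequently $y\cdot\mu_1>y\cdot\mu_2$, the curve $y$ is not lower, and
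\begin{equation}\label{side}
\text{a primitive meridian of $V$ missing $y$ is upper or equals $\mu_2$.}
\end{equation}
The symmetric statements hold for lower meridians.

The circle of a Haken sphere misses only one primitive meridian of $V$, so it is upper or lower. The circle of $S_0$ is lower, and that of $R_\beta$ is upper. An upper circle $t$ has $\mu_2$ as a top slope. Otherwise it would have $\mu_1$ as a bottom slope by \eqref{alt}, and counting arcs would give $t\cdot\mu_1<t\cdot\mu_2$. Likewise, a lower circle has $\mu_1$ as a bottom slope.

Let $\{S,T\}$ be an edge of $\cG$ with $s$ lower and $t$ upper. We claim that the primitive meridians of $S$ and $T$ in $V$ are disjoint or equal. For edges of $\cS_4$ this holds by \cite[Lemma 1.1]{CK18}, which includes the converse of Lemma \ref{CK}(1). It is clear for edges of equators which are meridians of $V$. For the other equators it holds if $k=1$, since then $0$ and $\beta$ are adjacent.

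In the remaining case $k\ge2$, and the primitive meridians $x',y'$ of $S,T$ in $W$ are disjoint. We derive a contradiction. By \eqref{cone}, we have $\Delta(\alpha,\xi)\ge k\ge2$ whenever $\alpha$ is adjacent to $\mu_1$ and $\xi$ is adjacent to $\mu_2$. Hence, by Lemma \ref{term}(2), an edge $E=\{\gamma_1,\gamma_2\}$ terminal for $t$ is not terminal for $s$.

On the other hand, if $E$ is terminal for a meridian of $W$, then it is terminal for every disjoint meridian other than $\hat\gamma_1,\hat\gamma_2$. This is because, in a pair of pants, essential segments returning to different boundary circles must intersect. Applying this along the sequence $t,y',x',s$, we see that $x'$ or $y'$ equals $\hat\xi$ for some $\xi\in E$.

In a free basis $\{X,Y\}$ of $\pi_1(V)$, the curve $\hat\xi$ represents $X^iY^j$ with $i=\Delta(\xi,\mu_1)$ and $j=\Delta(\xi,\mu_2)$. As $\hat\xi$ is primitive, the group $\langle X,Y\mid X^iY^j\rangle$ is cyclic. It maps onto $\mathbb Z/i*\mathbb Z/j$, so $i=1$ or $j=1$. Since $E$ contains a slope adjacent to $\mu_2$, we cannot have $i=1$. Thus $\xi$ is adjacent to $\mu_2$. By symmetry, $x'$ or $y'$ equals $\hat\alpha$ for some $\alpha$ adjacent to $\mu_1$. Then $\Delta(\alpha,\xi)\le1$, a contradiction. This proves the claim.

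Let $x,y$ be the primitive meridians of $S,T$ in $V$. By \eqref{side}, $y$ is upper or equals $\mu_2$, and $x$ is lower or equals $\mu_1$. As they are disjoint, a second use of \eqref{side} gives $x=\mu_1$ and $y=\mu_2$. So $s$ has $m_S\ge1$ bottom pairs, all of slope $\mu_1$, and $t$ has $m_T\ge1$ top pairs, all of slope $\mu_2$. By Lemma \ref{term}(1), $t$ has a bottom slope $u$ equal or adjacent to $\mu_2$, and $s$ has a top slope $v$ equal or adjacent to $\mu_1$. Therefore
\[
q+q'\ \ge\ S\cdot T/4\ \ge\ m_S(|u|-1)+m_T(\Delta(v,\mu_2)-1).
\]
Here $|u|=q'$ if $u=\beta$, and $|u|\ge p-q'\ge q'+5$ otherwise. Similarly, $\Delta(v,\mu_2)=q$ if $v=0$, and it is at least $q+5$ otherwise. Since $q,q'\ge4$, we must have $m_S=m_T=1$, $u=\beta$ and $v=0$. Thus $S=S_0$ and $T=R_\beta$.
\end{proof}

\section{Proof of the main theorem}

We need one more lemma, a version of the usual argument for the contractibility of Rips complexes.

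\begin{lemma}\label{rips}
Let $\mathcal F\subset\cS_n$ be a forest containing all the vertices. Suppose that whenever $0<S\cdot T\le n$, the vertex $S$ has a neighbor $R$ in $\mathcal F$ with $R\cdot T<S\cdot T$. Then the inclusion $\mathcal F\subset\cS_n$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Iterating the hypothesis gives a path in $\mathcal F$ from $S$ to $T$ without repeated vertices. So $\mathcal F$ and $\cS_n$ have the same components, and $R$ is the vertex next to $S$ on the geodesic to $T$.

It remains to see that the full subcomplex of $\cS_n$ spanned by a finite subtree of $\mathcal F$ is contractible. Let $S$ be a leaf of the subtree, with neighbor $R$. Every vertex $T\ne S$ of the subtree with $S\cdot T\le n$ satisfies $R\cdot T\le n$. So the link of $S$ is a cone with apex $R$, and deleting $S$ preserves the homotopy type. We conclude by induction.
\end{proof}

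\noindent(1) $\cS_n$ is connected if and only if $n\ge N$.

\medskip
Suppose that $n\ge N$, and fix $T$. It suffices to show that every $S\ne T$ is connected in $\cS_N$ to a vertex with smaller $\kappa$. This is immediate in case (I) of Lemma \ref{reduce}.

In case (II), the terminal edge contains a slope $\xi$ adjacent to $\mu_2$ by Lemma \ref{term}(2), and $t\cdot\hat\xi<t\cdot\hat\alpha$ by \eqref{extra}. Every bottom arc meets $\mu_1$, while every top arc meets $\mu_2$ at most once and some miss it. So $t\cdot\mu_2<t\cdot\mu_1$, and hence $\kappa(R_\xi)<\kappa(S)$. There are paths in $\cS_4$ from $S=S_\alpha$ to $S_0$ and from $R_\beta$ to $R_\xi$, and $S_0\cdot R_\beta=N$ by Lemma \ref{move}. Thus $\cS_n$ is connected.

The converse follows from (2).

\bigskip
\noindent(2) If $n<N$, then $\cS_4\subset\cS_n$ is a homotopy equivalence, and $\cS_n$ consists of infinitely many contractible components.

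\medskip
Since $N>4$, we have $q\ge2$. By Lemma \ref{CK}(2), $\cS_4$ is a forest with infinitely many components. If $0<S\cdot T\le n$, then Lemma \ref{bound} excludes case (II) of Lemma \ref{reduce}, so case (I) holds. Hence Lemma \ref{rips} applies with $\mathcal F=\cS_4$.

\bigskip
\noindent(3) If $n\ge N$, and neither $q$ nor $q'$ divides any of $2$, $p-2$, $p+2$, then $\cS_n$ is contractible.

\medskip
By Lemmas \ref{descent} and \ref{tree}, the graph $\cG\subset\cS_n$ is a tree satisfying the hypothesis of Lemma \ref{rips}. Hence $\cS_n$ is contractible. \qed

\end{document}
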